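\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\widehat\Gamma}
\newcommand{\Sl}{S_{\rm loc}}
\newcommand{\Se}{S_{\rm EIT}}

\begin{document}
\title{Comparability, dissipation and the uniqueness of non-equilibrium entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lieb and Yngvason proved that equilibrium entropy extends uniquely to non-equilibrium states exactly when all states are adiabatically comparable. They expected, without proof, that fluxes destroy comparability. We sharpen their theorem for relations defined by dynamical laws and settle this question for heat conduction. For a non-linear body with finitely many state variables, driven by reversible machines of limited speed, comparability is equivalent to uniqueness of the {\it additive} entropy and to the {\it complete absence of dissipation}. For analytic dissipative dynamics on a simply connected state space, the extreme entropies $S_-$ and $S_+$ differ on a dense open set. For a continuous conductor with any linear law of integrable memory, driven arbitrarily fast but with bounded differences of $1/T$, comparability holds if and only if the law is Fourier's. For Cattaneo's law we compute $S_\pm$ exactly. The gap is positive whenever there is a flux, and it closes when the bound on $1/T$ is removed.
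\end{abstract}

\section{Introduction}

A body out of equilibrium has an energy, but it is far from clear that it has an entropy. Lieb and Yngvason \cite{LY13} made the question precise within their axiomatic theory of adiabatic accessibility \cite{LY99}. They found that all candidates lie between two functions, $S_-$ and $S_+$. Their main theorem lists six equivalent conditions for uniqueness, one of which is the {\it comparability} of any two states.

The theorem does not say which bodies satisfy these conditions. Its authors argued that a state carrying a heat flux, as in Cattaneo's theory, should not be adiabatically equivalent to an equilibrium state, and noted that they had no proof \cite[Sect.~3.3]{LY13}. They ended by proposing the study of relations defined by dynamical laws. That is our subject.

The ambiguity of non-equilibrium entropy was stressed long ago by Meixner \cite{M} and Day \cite{D}. Extreme entropies for dynamical systems go back to Willems \cite{W} and Coleman and Owen \cite{CO}, and their analogues have been computed for linear materials under unrestricted driving \cite{W,FG,AFG}. Later axiomatic work treats entropy meters \cite{LY14}, information theory \cite{WKFR} and additive monotones \cite{F}. The general uniqueness statements closest to ours are those of van der Schaft \cite{vdS}, who notes that reversibility of all processes is {\it sufficient} for uniqueness, and of Feinberg and Lavine \cite{FL}, in whose setting uniqueness holds if and only if any two states are connected by {\it some} reversible process. We shall see that, when the speed of the machines is limited, uniqueness forbids entropy production in {\it every} process.

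Section 2 recalls the theorem of \cite{LY13} and explains how a dynamical law defines a relation. Section 3.1 contains the main result, which adds three conditions to the six. Linearity is not assumed there, nor is any regularity of the entropy. Sections 3.2--3.4 deal with infinitely many state variables, and in particular with the conjecture about heat fluxes. Examples will show that the added conditions cannot be obtained from the axioms alone.

\section{Entropy and adiabatic accessibility}

\subsection{The comparison theorem}

Let $\Gamma$ be a space of equilibrium states with entropy $S$, contained in a larger state space $\G$. We take $S(\Gamma)=\R$, as for a body of constant heat capacity. We write $X\prec Y$ if $X$ can be turned into $Y$ with no net effect outside the body other than the displacement of a weight. Two states are {\it comparable} if $X\prec Y$ or $Y\prec X$, and {\it adiabatically equivalent} if both relations hold.

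In \cite{LY13} the relation is characterized by $S$ on $\Gamma$ and satisfies two axioms on $\G$. The first, N1, demands reflexivity, transitivity, consistency with composition of systems, and stability under the removal of vanishingly small auxiliary systems. The second, N2, places every state between two equilibrium states. An {\it entropy} is an extension of $S$ to $\G$ that is monotone with respect to $\prec$. The smallest and the largest are
\[
S_-(X)=\sup\{S(Z):Z\in\Gamma,\ Z\prec X\},\qquad
S_+(X)=\inf\{S(Z):Z\in\Gamma,\ X\prec Z\}.
\]
The supremum and infimum are attained. With $\Delta S=S_+-S_-$, the states adiabatically equivalent to an equilibrium state therefore form the set
\[
\mathcal E=\{X:\Delta S(X)=0\}.
\]

\begin{thm}[{\bf Lieb and Yngvason} {\cite[Theorem 4]{LY13}}]\label{LY}
Under N1 and N2 these conditions are equivalent:
\begin{itemize}
\item[(i)] There is only one entropy.
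\item[(ii)] $S_-=S_+$.
\item[(iii)] For some extension $\widehat S$ of $S$, the inequality $\widehat S(X)\le\widehat S(Y)$ implies $X\prec Y$.
\item[(iv)] Any two states are comparable.
\item[(v)] Any state is comparable with any equilibrium state.
\item[(vi)] $\mathcal E=\G$.
\end{itemize}
\end{thm}

\subsection{Relations defined by processes}

Suppose the body is driven by machines connected to a weight and a heat reservoir. A {\it process} has an initial state, a final state, and a number $\sigma$, the entropy lost by the reservoir. Processes can be performed in succession, and then $\sigma$ adds. Doing nothing is a process with $\sigma=0$. Let $\Sigma(X,Y)$ be the supremum of $\sigma$ over all processes from $X$ to $Y$. We assume:
\begin{itemize}
\item[P1] {\it Equilibrium thermodynamics}: $\Sigma(Z,Z')=S(Z')-S(Z)$ for $Z,Z'\in\Gamma$.
\item[P2] {\it Preparation and return}: Every state can be reached from $\Gamma$, and brought back to $\Gamma$, by a process.
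\end{itemize}
If $\sigma\ge0$, the reservoir can be restored by rubbing, and the state change is adiabatic. In view of consistency and stability we therefore define
\begin{equation}\label{rel}
(X_1,\dots,X_n)\prec(Y_1,\dots,Y_n)\quad\Longleftrightarrow\quad\sum_i\Sigma(X_i,Y_i)\ge0 .
\end{equation}
Some constituents may be auxiliary equilibrium systems, for which $\Sigma$ is the entropy difference. An entropy $\widehat S$ is {\it additive} if $\sum_i\widehat S(X_i)$ is monotone with respect to \eqref{rel}.

The next proposition identifies $S_\pm$, up to sign, with the required supply and available storage of \cite{W,vdS}. In words, $\Delta S(X)$ is the least entropy production of a round trip from equilibrium through $X$.

\begin{prop}[{\bf Properties of $S_\pm$}]\label{basic}
The relation \eqref{rel} satisfies N1 and N2. For every $Z\in\Gamma$,
\begin{equation}\label{Spm}
\boxed{\ S_-(X)=S(Z)+\Sigma(Z,X),\qquad S_+(X)=S(Z)-\Sigma(X,Z).\ }
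\end{equation}
Both $S_-$ and $S_+$ are additive entropies. Hence (i)--(vi) hold if and only if the additive entropy is unique.
\end{prop}

\begin{proof}
Any two states are joined by a process, and
\begin{equation}\label{tri}
\Sigma(X,Y)+\Sigma(Y,Y')\le\Sigma(X,Y').
\end{equation}
Since $\Sigma(Z,Z)=0$, it follows that $\Sigma$ is finite, and N1 is immediate. By P1 and \eqref{tri} the right sides in \eqref{Spm} do not depend on $Z$. Thus $Z'\prec X$ exactly when $S(Z')$ is at most the first of them, and $X\prec Z'$ exactly when $S(Z')$ is at least the second. This proves N2 and \eqref{Spm}. Finally, \eqref{tri} gives $S_\pm(Y)-S_\pm(X)\ge\Sigma(X,Y)$, which implies additivity.
\end{proof}

\noindent{\bf Remark.} The last assertion fails for general relations. Adjoin one state $X$ to $\Gamma$. For a compound state $A$, let $n(A)$ count the copies of $X$ and let $s(A)$ be the entropy of the other constituents. Declare $A\prec B$ if $s(B)-s(A)\ge|n(B)-n(A)|^{1/2}$. Then N1 and N2 hold and $S_\pm(X)=\pm1$. Yet the additive entropy is unique, because it must satisfy $n|\widehat S(X)|\le\sqrt n$ for all $n$.

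\section{Non-equilibrium states with dynamical laws}

\subsection{Comparability excludes dissipation}

Let $\G$ be open in $\R^n$. The machines act at rates $u=(u_1,\dots,u_N)$, such as heat currents or piston velocities. The state $x$ and the entropy $z=\int\delta Q/T$ that has entered the body obey
\begin{equation}\label{ode}
\frac{d}{dt}(x,z)=V(x,u):=V_0(x)+\sum_{j=1}^Nu_jV_j(x),
\end{equation}
where the $V_j:\G\to\R^{n+1}$ are locally Lipschitz. By a {\it solution} we mean one on a finite time interval, with bounded measurable $u$. Its increment of $z$ is denoted by $\sigma_0$.

The machines and contacts may themselves produce entropy, at a rate given by a Borel function $c(x,u)\in[0,\infty]$. The {\it processes} are the solutions for which $W=\int c\,dt$ is finite, and $\sigma=\sigma_0-W$. We call the machines {\it perfect} if $c$ takes only the values $0$ and $\infty$, so that they work reversibly within their range. Our assumptions are:
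\begin{itemize}
\item[M1] {\it Rest}: $V_0(Z)=0$ and $c(Z,0)=0$ for $Z\in\Gamma$.
\item[M2] {\it Clausius inequality for the body}: $\sigma_0\le S(Z')-S(Z)$ for every solution leading from $Z\in\Gamma$ to $Z'\in\Gamma$.
\item[M3] {\it Speed has a price}: On each compact subset of $\G$ we have $c(x,u)\ge\kappa(|u|-M)$ for some $\kappa,M>0$.
\end{itemize}
For perfect machines M3 says that the available rates are locally bounded.

\begin{thm}[{\bf Comparability and dissipation}]\label{main}
Assume P1, P2 and M1--M3. For perfect machines, conditions (i)--(vi) are equivalent to each of the following:
\begin{itemize}
\item[(vii)] There is only one additive entropy.
\item[(viii)] The body is free of dissipation: $\sigma_0=\oint\delta Q/T=0$ for every solution that returns to its initial state.
\end{itemize}
If, in addition, the $V_j$ are real analytic and $\G$ is simply connected, they are also equivalent to:
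\begin{itemize}
\item[(ix)] $\mathcal E$ is dense in some non-empty open subset of $\G$.
\end{itemize}
For arbitrary machines (i)--(vii) remain equivalent and imply (viii). In the analytic, simply connected case (ix) implies (viii) as well.
\end{thm}

Thus, in the analytic, simply connected case, {\it one dissipative cycle anywhere forces $S_-<S_+$ on a dense open set}.

For the proof fix $Z\in\Gamma$ and put
\[
\Psi(X)=S(Z)+\sup\{\sigma_0:\text{ solutions from $Z$ to $X$}\}.
\]
Then $F(x,z)=\Psi(x)-z$ is non-decreasing along all solutions, and $\Psi(Z)=S(Z)$ by M2. Since $\sigma\le\sigma_0$, Eq.~\eqref{Spm} gives $S_-\le\Psi\le S_+$. We do not know that $\Psi$ is continuous, so we also use its lower semicontinuous envelope $\Psi_*$, with values in $[-\infty,\infty)$.

The idea is to imitate an arbitrary motion by two steps forward along an almost reversible process and one step backward along a suitable solution. Neither move can raise $F$ appreciably.

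\begin{lem}\label{step}
Let $O\subset\G$ be open. Suppose each point of $O$ is the end point of solutions that start in $\mathcal E$ and change $(x,z)$ arbitrarily little (duration zero is allowed). Then
\begin{equation}\label{exact}
\Psi_*(Y)=\Psi_*(X)+\sigma_0
\end{equation}
for every solution from $X$ to $Y$ that stays in $O$.
\end{lem}

\begin{proof}
Let $p(t)=(x(t),z(t))$, $0\le t\le t_1$, be such a solution, with rates $w(t)$. Choose compact neighborhoods $B',B\subset O$ of the path $x([0,t_1])$, with $B'$ in the interior of $B$. Let $h$ be small. We claim that for $p=(x,z)$ with $x\in B'$, and $|v|\le\|w\|_\infty$, there is a point $p'$ with
\begin{equation}\label{euler}
p'=p+hV(x,v)+O(h^2),\qquad F(p')\le F(p)+h^2,
\end{equation}
uniformly in $p$ and $v$. It is found in three moves.

First go backward along a solution to a point $(x_1,z_1)$ within distance $h^2$ of $p$, with $x_1\in\mathcal E$. This does not increase $F$.

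Next, since $\Psi(x_1)=S_+(x_1)$, there is a process from $x_1$ to $Z$ with $\sigma\ge S(Z)-\Psi(x_1)-h^2$. This says that $W$ and the total increase of $F$, both non-negative, add up to at most $h^2$. By M1 we may assume that the process lasts at least $2h$, and we follow it for this time. As long as it stays in $B$, M3 gives $\int|u|\,dt\le2Mh+h^2/\kappa$. It therefore moves by $O(h)$ and cannot leave $B$. Its displacement is
\[
2hV_0(x)+h\sum_j\bar u_jV_j(x)+O(h^2),\qquad \bar u=\frac1h\int_0^{2h}u\,dt=O(1).
\]

Finally solve \eqref{ode} backward for the time $h$ with the constant rates $\bar u-v$. This does not increase $F$, and the displacement is $-hV(x,\bar u-v)+O(h^2)$. Adding up proves \eqref{euler}.

Now divide $[0,t_1]$ into intervals of length $h$. Starting from $p_0=p(0)$, apply \eqref{euler} repeatedly, with $v$ the mean of $w$ on the current interval. The points $p(ih)$ also obey the first relation in \eqref{euler}. Hence the errors $e_i=|p_i-p(ih)|$ satisfy $e_{i+1}\le(1+Ch)e_i+Ch^2$. They are thus $O(h)$, and the construction stays over $B'$. Altogether $F$ increases by at most $t_1h$. Letting $h\to0$ gives the first inequality in
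\[
\Psi_*(Y)\le\Psi(X)+\sigma_0\le\Psi(Y),
\]
and the second is the monotonicity of $F$. Both hold for all initial points near $X$, with the same $w$. The map from initial to final points is a local homeomorphism, and $\sigma_0$ is continuous in the initial point. Taking lower envelopes yields \eqref{exact}.
\end{proof}

In the analytic case we need two classical facts. If the Lie algebra generated by finitely many smooth vector fields has full rank at a point, then their forward flows, composed for arbitrarily short total time, reach from it a set with non-empty interior \cite{K}. Conversely, for an analytic system, if the set reachable from a point has non-empty interior, then the rank at that point is full \cite{SJ}.

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{basic} covers (vii), and (vi) obviously implies (ix). If the machines are perfect and (viii) holds, a process from $Z$ through $X$ back to $Z$ has $\sigma=0$. Then $\Delta S(X)=0$ by \eqref{Spm}, which is (ii).

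For the other implications we note that {\it every non-empty open set contains a non-empty open set on which $\Psi_*$ is finite}. Exhaust $\G$ by compact sets $B_j$. Let $R_j$ consist of the end points of solutions from $Z$ that stay in $B_j$, last at most $j$, and have $|u|\le j$. Since \eqref{ode} is affine in $u$, the Arzel\`a--Ascoli theorem and weak-$*$ compactness show that $R_j$ is compact. The $R_j$ cover $\G$ and $\Psi$ is bounded below on each, so Baire's theorem gives the assertion.

(vi) $\to$ (viii): Lemma \ref{step} applies with $O=\G$. As $\Psi_*$ is finite somewhere and any two states are joined by a solution, it is finite everywhere. Now put $Y=X$ in \eqref{exact}.

(ix) $\to$ (viii): Let $\mathcal E$ be dense in the open set $O$. Let $\mathcal L(x)\subset\R^{n+1}$ be the space of values of the Lie algebra generated by $V_0,\dots,V_N$; it does not depend on $z$. All of $\G$ is reachable from each point, so $\mathcal L(x)$ projects onto $\R^n$ by \cite{SJ}. Apply \cite{K} to the projections of $-V_0$ and $-V_0-V_j$, $1\le j\le N$. The open sets reached from a point of $O$ in short time meet $\mathcal E$, so the hypothesis of Lemma \ref{step} holds.

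Take a non-empty open $O'\subset O$ on which $\Psi_*$ is finite. By \eqref{exact}, the solutions that start at a given point and stay over $O'$ lie on one graph $z=\Psi_*(x)+{\rm const}$. A graph has no interior, so $\dim\mathcal L(x)\le n$ on $O'$ by \cite{K}. This is the vanishing of analytic determinants, and hence holds on all of $\G$. Therefore $\mathcal L$ is the kernel of $dz-\theta$ for an analytic one-form $\theta$ on $\G$. Since $\mathcal L$ is closed under brackets, $d\theta=0$. By simple connectivity $\sigma_0=\oint\theta=0$ for every cycle.
\end{proof}

\noindent{\bf Remarks}

\noindent 1. In the toy model of \cite[Sect.~3.4]{LY13}, two pieces of copper with unit heat capacity are joined by a layer of conductance $\lambda>0$:
\[
\dot T_1=\lambda(T_2-T_1)+u_1,\qquad \dot T_2=\lambda(T_1-T_2)+u_2,\qquad \dot z=\frac{u_1}{T_1}+\frac{u_2}{T_2}.
\]
Carnot machines attached through contacts of conductance $\alpha$ work at the temperatures $T_i+u_i/\alpha$. Thus $c=\sum_iu_i^2/(T_i(\alpha T_i+u_i))$ if these are positive, and $c=\infty$ otherwise. Then M1 and M3 hold. Moreover,
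\[
\frac d{dt}\bigl(\log T_1T_2-z\bigr)=\lambda\,\frac{(T_1-T_2)^2}{T_1T_2},
\]
so M2 holds. Slow motion along the diagonal gives P1, and fast heating gives P2. Any cycle that leaves the diagonal violates (viii). The gap predicted in \cite{LY13} is therefore present on a dense open set.

\medskip\noindent 2. Assumption M3 cannot be dropped. With $c=0$ in the same model, any state change can be made so fast that arbitrarily little heat leaks. Then (ii) holds although (viii) fails.

\subsection{Infinitely many state variables}

For an arbitrary state space a similar conclusion holds if the body responds smoothly to brief changes of the driving. Let the processes be generated by controls $w(t)$ with values in a subset $U\ni0$ of a vector space. Suppose that for $w=0$ equilibrium states are at rest and all other states relax to equilibrium; this relaxation counts as a process. A control of compact support takes $Z\in\Gamma$ to some $Z'\in\Gamma$ and produces the entropy $\Pi(w)=S(Z')-S(Z)-\sigma$. We assume, uniformly in $Z$:
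\begin{itemize}
\item[R] If two such controls $w,w'$ differ only on an interval of length $h$, then the dynamical law extends to the control $2w-w'$ and obeys the Second Law, $\Pi(2w-w')\ge0$. Moreover,
\[
\Pi(w')+\Pi(2w-w')-2\Pi(w)\le h\,\eta(h),
\]
where $\eta$ is a fixed function with $\eta(h)\to0$ as $h\to0$.
\end{itemize}

\begin{prop}[{\bf The gap bounds the dissipation}]\label{smooth}
Under P1, P2 and R, every process of duration $h$ from $X$ to $Y$ satisfies
\begin{equation}\label{bound}
\boxed{\ 0\le S_+(Y)-S_+(X)-\sigma\le\Delta S(X)+h\,\eta(h).\ }
\end{equation}
If (ii) holds, then $S_+(Y)-S_+(X)=\sigma$ for all processes of finite duration.
\end{prop}

\begin{proof}
The first inequality follows from \eqref{Spm} and \eqref{tri}. Choose $w$ passing through $X$ at time $0$ with $\Pi(w)\le\Delta S(X)+\varepsilon$. Let $w'$ be the control of the given process on $[0,h]$, and equal to $w$ elsewhere. It passes through $X$ and $Y$, so \eqref{Spm} and R give
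\[
S_+(Y)-S_-(X)-\sigma\le\Pi(w')\le2\Delta S(X)+2\varepsilon+h\eta(h).
\]
This proves \eqref{bound}. For the last assertion cut the process into pieces of length $h$, add, and let $h\to0$.
\end{proof}

For instance, a steady state with entropy production rate $\pi>0$ has $Y=X$ and $\sigma=-\pi h$. Hence $\Delta S(X)\ge\sup_hh(\pi-\eta(h))>0$.

\subsection{Why comparability singles out Fourier's law}

Consider a rigid conductor in a bounded, connected Lipschitz domain $\Omega\subset\R^d$. Let $\beta=1/T$, and let $\Sl=-c_V\int_\Omega\log\beta$ be the local equilibrium entropy. The heat flux is determined by $g=\nabla\beta$ through a law of the type introduced by Gurtin and Pipkin \cite{GP},
\begin{equation}\label{law}
q(t)=\ell\,g(t)+\int_0^\infty k(s)\,g(t-s)\,ds,\qquad \ell\ge0,\quad k\in L^1(0,\infty).
\end{equation}
Fourier's law, in Onsager's form, is the case $k=0$. Put
\[
H(\omega)=\ell+\int_0^\infty k(s)\cos\omega s\,ds .
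\]
We assume only that $H\ge0$, which is the Second Law, and that $H(0)>0$, which says that the body conducts heat.

The machines are now reversible, arbitrarily fast, and attached to every point, so the temperature can be prescribed at will. The one restriction is
\begin{equation}\label{a}
\sup_\Omega\beta-\inf_\Omega\beta\le2a .
\end{equation}
It is automatic if no temperature below $1/(2a)$ is available. Profiles $\beta$ belong to $H^1(\Omega)$ and are bounded away from zero. Their gradients form the set $\mathcal G=\{\nabla b:b\in H^1(\Omega),\ |b|\le a\}$ in $L^2(\Omega;\R^d)$. A {\it history} is a bounded measurable map $g:\R\to\mathcal G$ of compact support. Its {\it memory} at time zero is
\[
m(t)=\int_0^\infty k(t+s)\,g(-s)\,ds,\qquad t\ge0 .
\]
This is the flux that would persist if the temperature were made uniform. A state is a pair $X=(\beta,m)$ of a profile and a memory. It belongs to $\Gamma$ if $\beta$ is constant and $m=0$.

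Multiplying the energy balance by $\beta$ and integrating by parts gives
\begin{equation}\label{sig}
\sigma=\Sl(Y)-\Sl(X)-\int\langle q,g\rangle\,dt .
\end{equation}
We take this as the definition of $\sigma$, allowing $\beta$ to jump in time. Relaxation at a fixed uniform temperature counts as a process with $\sigma=0$. A history produces the entropy
\begin{equation}\label{Pi}
\Pi(g)=\int\langle K*g,g\rangle\,dt=\frac1{2\pi}\int H(\omega)\|\hat g(\omega)\|^2d\omega,\qquad K=\ell\delta+\tfrac12k(|\cdot|).
\end{equation}
Thus P1 and P2 hold, and by \eqref{Spm}
\begin{equation}\label{gap}
\Delta S(X)=\inf\{\Pi(g):g\text{ is a history with memory }m\}.
\end{equation}

\begin{thm}[{\bf Comparability and local equilibrium}]\label{heat}
Let $0<a<\infty$.
\begin{itemize}
\item[(a)] Conditions (i)--(vii) hold if and only if $k=0$.
\item[(b)] If $H$ has no zeros, then $\mathcal E$ consists precisely of the states with $m=0$.
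\end{itemize}
\end{thm}

\begin{proof}
States with $m=0$ lie in $\mathcal E$ by \eqref{gap}, and for $k=0$ there are no others. For the converses we use the {\it scalar model}, in which $\mathcal G$ is replaced by $[-1,1]$ and $\beta$ by the freely adjustable number $\Sl$. Its histories and memories are written $\gamma$ and $\mu$.

If $\xi\in C_c^\infty(\Omega;\R^d)$ and $a\|{\rm div}\,\xi\|_1\le1$, each history $g$ yields a scalar history $\gamma=\langle g,\xi\rangle$, with $\Pi(\gamma)\le\|\xi\|^2\Pi(g)$ by \eqref{Pi}. If scalar histories satisfy $\Pi(\gamma_n)\to0$, all their weak-$*$ limit points lie in
\[
\mathcal N=\{\gamma\in L^\infty(\R):|\gamma|\le1,\ K*\gamma=0\}.
\]
Indeed, for $f\in C_c(\R)$ we have $K*f\in L^1$ and $|\int\gamma_n\,K*f|^2\le\Pi(\gamma_n)\Pi(f)$. Note also that $\mu(t)$ is weak-$*$ continuous in $\gamma$.

\smallskip
(b) By Wiener's theorem \cite[Ch.~9]{R}, convolution with an integrable function whose Fourier transform has no zeros is injective on $L^\infty$. Applying this to $K$ convolved with a Gaussian gives $\mathcal N=\{0\}$. So $\Delta S(X)=0$ implies $\langle m(t),\xi\rangle=0$ for all $\xi$ and $t$, that is, $m=0$.

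\smallskip
(a) Suppose (ii) holds. Choose $\xi$ so that $-{\rm div}\,\xi$ is the difference of two disjointly supported translates of a non-negative bump function, with $a\|{\rm div}\,\xi\|_1=1$. Choose a smooth $b_0$ with $|b_0|\le a$ that equals $a$ and $-a$, respectively, on the two supports. Then $\langle\nabla b_0,\xi\rangle=1$. If $\gamma$ has memory $\mu$, the history $\gamma\nabla b_0$ has memory $\mu\nabla b_0$. Conversely, every history with this memory yields a scalar history with memory $\mu$. Hence (ii) holds in the scalar model too.

{\it The case $\ell=0$.} Condition R holds in the scalar model, because the second difference there equals $2\Pi(w'-w)\le8h\int_0^h|k|$. Apply $\gamma=1_{[0,1]}$ to an equilibrium state, keeping $\Sl$ fixed. Let $X_t$ be the state at time $t>1$ and $\mu_t$ its memory. Proposition \ref{smooth} gives $S_+(X_t)-\Sl=-\Pi(\gamma)$, which is negative since $H(0)>0$. On the other hand, by \eqref{Spm} and \eqref{sig},
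\[
S_+(X_t)-\Sl=\inf_w\Bigl\{\Pi(w)+\int_0^\infty\mu_t\,w\Bigr\}\ge-\|\mu_t\|_1\ge-\int_{t-1}^\infty|k|,
\]
where $w$ runs over scalar histories supported in $[0,\infty)$. For large $t$ this is a contradiction.

{\it The case $\ell>0$.} Suppose $k\ne0$. Let $\mathcal V$ be the space of functions
\[
v(s)=\int_0^\infty f(t)\,k(t+s)\,dt,\qquad s\ge0,\quad f\in C_c((0,\infty)).
\]
They are continuous and integrable. The space is invariant under left shifts and contains some $v_0$ with $v_0(0)=1$.

For $v\in\mathcal V$ the number $\int_0^\infty v(s)\gamma(-s)\,ds=\int f\mu$ depends only on the memory. Apply (ii) to the memory of the history given by $\gamma(-s)={\rm sign}\,v(s)$ for $0<s<n$ and zero elsewhere. We get $\gamma_n$ with $\Pi(\gamma_n)\le1/n$ and $\int_0^\infty v(s)\gamma_n(-s)\,ds=\int_0^n|v|$. A limit point $\gamma\in\mathcal N$ must then satisfy
\begin{equation}\label{sign}
\gamma(-s)={\rm sign}\,v(s)\quad\text{wherever }v(s)\ne0 .
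\end{equation}

The elements of $\mathcal N$ obey $\gamma=-(2\ell)^{-1}k(|\cdot|)*\gamma$, so they are uniformly equicontinuous. By \eqref{sign} there is an $r_0>0$ such that no $v\in\mathcal V$ takes both signs on $[0,r_0]$. The restrictions to this interval thus form a one-dimensional space, since otherwise a non-zero one would have integral zero. By shift invariance,
\[
v_0(s+r)=v_0(s)v_0(r)\qquad(s\ge0,\ 0\le r\le r_0).
\]
As $v_0$ is positive near zero, it is positive everywhere. The corresponding $\gamma$ equals $1$ on $(-\infty,0)$. But then $0=K*\gamma(t)\to H(0)>0$ as $t\to-\infty$, a contradiction.
\end{proof}

The proof of (b) also shows that $\Delta S(X_n)\to0$ forces $m_n(t)\to0$ weakly. The gap therefore does not come from insisting that states be prepared exactly.

\subsection{An exactly solvable example}

Cattaneo's law $\tau\dot q+q=L\nabla\beta$, with conductivity $L/T^2$, is \eqref{law} with $\ell=0$ and $k(s)=(L/\tau)e^{-s/\tau}$. A state is now a pair $(\beta,q)$ with $q=L\nabla\varphi$, where $\varphi\in H^1(\Omega)$ and
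\[
\rho:=\tfrac12(\sup\varphi-\inf\varphi)<a.
\]
Extended Irreversible Thermodynamics \cite{LJC} assigns it the entropy $\Se=\Sl-\frac{\tau}{2L}\|q\|^2$. The extreme entropies can be expressed through the double obstacle problem
\[
J(r)=\min\Bigl\{\int_\Omega|\nabla\psi|^2:\ \psi\in H^1(\Omega),\ |\psi-\varphi|\le r\Bigr\}.
\]
Note that $J(r)>0$ exactly for $r<\rho$. By $a=\infty$ we mean that the states and processes for all finite $a$ are allowed.

\begin{thm}[{\bf Entropies for Cattaneo's law}]\label{cat}
For $a<\infty$,
\begin{equation}\label{formula}
\boxed{\ S_\pm(X)=\Se(X)\pm L\tau a^2\int_0^\rho\frac{J(r)}{(a\pm r)^3}\,dr .\ }
\end{equation}
In particular, $S_-<S_+$ whenever $q\ne0$. For $a=\infty$ we have $S_-=S_+=\Se$, and all states are comparable.
\end{thm}

\begin{proof}
Along a process through $X$ at time zero we have $q(t)=L\nabla\varphi_t$, where $\tau\dot\varphi_t+\varphi_t=b_t$, $|b_t|\le a$ and $\varphi_0=\varphi$. By \eqref{sig}, $\sigma$ is the increment of $\Se$ minus $L\int\|\nabla\varphi_t\|^2dt$. Hence
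\[
S_\pm=\Se\pm L\inf\int_{\pm t>0}\|\nabla\varphi_t\|^2dt,
\]
with the infimum over processes from $X$ to $\Gamma$, or from $\Gamma$ to $X$, respectively. Integrating the equation gives
\[
|e^{t/\tau}\varphi_t-\varphi|\le r(t):=a|e^{t/\tau}-1|,
\]
so that $\|\nabla\varphi_t\|^2\ge e^{-2t/\tau}J(r(t))$. The substitution $e^{t/\tau}=(a\pm r)/a$ shows that the infimum is at least $\tau a^2\int_0^\rho J(r)(a\pm r)^{-3}dr$.

For the opposite inequality we use the usual comparison argument for obstacle problems. Let $\psi$ and $\psi'$ be minimizers for $r$ and $r'$, and put $\delta=|r-r'|$. Then $\min(\psi',\psi+\delta)$ is admissible for $r'$, and $\max(\psi'-\delta,\psi)$ is admissible for $r$. Their Dirichlet integrals add up to $J(r')+J(r)$, so both are minimizers. Truncating from below in the same way, we may choose $\psi'$ with $|\psi'-\psi|\le\delta$.

Given $0=r_0<\dots<r_n=\rho$, choose minimizers successively in this manner and interpolate linearly. We obtain a path $\psi(r)$ with $\psi(0)=\varphi$ and $|\partial_r\psi|\le1$, which we continue by the constant function $\psi(\rho)$ for $r>\rho$. Put $\varphi_t=e^{-t/\tau}\psi(r(t))$. Then $b_t=\pm a\,\partial_r\psi$ is bounded by $a$, and it has compact support because $\rho<a$. So this is an admissible process. By convexity $\|\nabla\psi(r)\|^2\le J(r_i)$ on $[r_i,r_{i+1}]$. Since $J$ is monotone, refining the partition proves \eqref{formula}.

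As $a\to\infty$ the last term in \eqref{formula} tends to zero, which gives the final assertion.
\end{proof}

\noindent{\bf Remarks}

\noindent 1. For a rod of length $l$ with uniform flux, $J(r)=4(\rho-r)^2/l$. With $\zeta=|q|l/(2La)$ the theorem gives
\[
S_\pm=\Sl+\frac{4L\tau a^2}{l}\bigl(\log(1\pm\zeta)\mp\zeta\bigr).
\]
All entropies agree with $\Se$ to second order in $q$. The ambiguity begins at third order, with $\Delta S\sim\tau l^2|q|^3/(3aL^2)$.

\medskip\noindent 2. The case $a=\infty$ corresponds to the known uniqueness of the free energy of a linear material with one relaxation time under unrestricted driving, cf.\ \cite{W,FG}. It shows that the conjecture of \cite{LY13} needs a restriction such as \eqref{a}.

\medskip\noindent 3. The positivity of the gap does not depend on Onsager's form of the law. Let $\tau(T)\dot q+q=-\lambda(T)\nabla T$, with smooth positive coefficients and $T$ confined to a compact interval in $(0,\infty)$. The entropy production rate is $\int|q|^2/(\lambda T^2)$ \cite{CFO}. Put $y=\langle q,\xi\rangle$ with $\xi\in C_c^\infty$. Since $(\lambda/\tau)\nabla T$ is the gradient of a bounded function, smooth processes satisfy $|\dot y|\le C(1+\|q\|)$. Hence $\min(y^2,|y|)\,|\dot y|\le C'\|q\|^2$. Creating the flux from equilibrium thus produces at least a fixed multiple of $\min(|y|^3,y^2)$ of entropy.

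\section{Summary and Conclusions}

\noindent 1. For the dynamical laws \eqref{ode} and perfect machines of limited speed, the six conditions of Lieb and Yngvason hold if and only if the body never dissipates. Requiring additivity does not restore uniqueness.

\medskip\noindent 2. For such machines and analytic laws on a simply connected state space there are only two possibilities. Either every state is adiabatically equivalent to an equilibrium state, or the states with this property are nowhere dense.

\medskip\noindent 3. With bounded differences of $1/T$, Fourier's law is the only law of the form \eqref{law} that has a unique entropy. For Cattaneo's law, the conjecture that a flux prevents equivalence with equilibrium is true under every such bound and false without one.

\medskip\noindent 4. Non-linear bodies with infinitely many state variables are treated in general only under condition R. We have not decided how far this condition can be weakened, nor whether $\mathcal E$ has measure zero in the analytic dissipative case.

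\end{document}
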